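\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\a{\alpha}\def\G{\Gamma}\def\o{\omega}\def\O{\Omega}
\def\cE{{\mathcal E}}\def\cN{{\mathcal N}}\def\cT{{\mathcal T}}
\def\cS{{\mathcal S}}\def\cI{{\mathcal I}}
\def\ba{{\mathbf a}}\def\bb{{\mathbf b}}\def\bc{{\mathbf c}}\def\be{{\mathbf e}}
\def\bn{{\mathbf n}}\def\bp{{\mathbf p}}\def\bt{{\mathbf t}}
\newcommand{\Ei}{\cE^{int}}
\newcommand{\Ti}{\cT^{int}}
\newcommand{\TG}{\cT^{\G}}
\newcommand{\uT}{u_{\cT}}
\newcommand{\gperp}{\nabla^{\perp}}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\osc}{\mathrm{osc}}

\begin{document}
\title{Contrast-robust a posteriori error estimation for\\ Immersed Finite Element Methods}
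\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an explicit local a posteriori error estimator for the partially penalized immersed finite element method in two dimensions. Its reliability and efficiency constants depend neither on the location of the interface nor on the coefficient contrast, and the only remainder is data oscillation. This is proved for every interface of finite type, in particular every analytic one, and every shape-regular mesh that resolves the interface and has no obtuse interface element. For a general $C^2$ interface, and without the angle condition, the global two-sided bound holds after one explicit nonlocal term is added. We also show that the residual estimator of He and Zhang is efficient uniformly in the location of an interface of finite type, but that both of its constants grow exactly like the square root of the contrast.
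\end{abstract}

\section{Introduction}
Diffusion in a composite medium leads to an elliptic equation whose coefficient jumps across a material interface, often by many orders of magnitude. Such a problem can be discretized on a mesh that follows the interface or on one that ignores it. The immersed finite element method (IFEM) \cite{Li98,LLW} is of the second kind. It keeps the nodal unknowns of linear elements and builds the jump conditions into the shape functions of the cut elements. Its partially penalized version adds consistency and penalty terms on the cut edges and converges at the optimal rate \cite{LLZ,JWCL}.

An error estimator for such a method should be insensitive to two things. One is the location of the interface, which may produce arbitrarily small and thin sub-elements. The other is the ratio $\rho\ge1$ of the coefficients. On fitted meshes only the second matters. There, robust estimators are known for conforming elements under a quasi-monotonicity condition \cite{BV,Pe}, and for nonconforming elements without it \cite{CHZ}. At a checkerboard cross point, no local estimator for conforming elements is robust \cite{YLi}.

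For the partially penalized IFEM, He and Zhang \cite{HZ} introduced a residual estimator and proved that it is reliable, with a constant that is independent of the interface location but may depend on $\rho$. They gave two efficiency bounds. The constant of the first degenerates when a cut point approaches a vertex, and the second has an additive term determined by the lengths of the cut edges. On the basis of computations they suggested that the efficiency constant does not depend on the location and that the estimator is robust in $\rho$. Recovery estimators for IFEM \cite{GY,CDH} rest on superconvergence, and hence on additional regularity. Among other unfitted methods, the adaptive scheme of \cite{CLX} avoids small cuts by merging cells. For CutFEM with a polygonal interface, Capatina and Gouasmi \cite{CG} obtain robust reliability from equilibrated fluxes, with efficiency constants that depend on the contrast and on the cut. We know of no earlier estimator for IFEM whose two constants are proved to be independent of both.

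In this paper we construct such an estimator $\eta$. It keeps the edge residuals of \cite{HZ} outside a narrow band around the interface. Inside the band it compares the discrete gradient with its two one-sided averages, in the spirit of \cite{ZZ}, and measures how far these averages are from satisfying the jump conditions on the exact interface. Let $E$ be the error in the broken energy seminorm used in \cite{HZ}, and let $\gamma$ be the penalty parameter. Our main result (Theorems \ref{thm:rel} and \ref{thm:eff}) is
\begin{equation}\label{main}
E\le C(1+\gamma)\,\eta,\qquad \eta\le C\,(E+\osc),
\end{equation}
where the second bound is local and $C$ depends only on the continuous geometry and on the smallest angle of the mesh. The mesh may be graded. It must be finer near the interface than a threshold that does not depend on $\rho$, a condition not imposed in \cite{HZ}. For the first bound we also assume that the interface is of finite type and that no interface element is obtuse. The latter is the usual condition for the nodal IFE basis to exist \cite{JWCL}. These two assumptions and the factor $1+\gamma$ all disappear if one explicit nonlocal term on the interface is added to $\eta$ (Theorem \ref{thm:gen}).

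We also decide the two suggestions of \cite{HZ}. The first is true for interfaces of finite type. The second is false: both constants of that estimator are of exact order $\rho^{1/2}$, and this order is attained for a circle on a Cartesian mesh (Theorems \ref{thm:up} and \ref{thm:low}).

As in \cite{HZ}, the reliability proof starts from a Helmholtz decomposition \cite{DDPV}. Our interpolation combines the weighted means of \cite{CV} with averages over arcs of the interface, a variant of the construction in \cite{SZ}. The main work is to find IFE test functions that stay under control as $\rho\to\infty$, especially where the interface runs almost along mesh edges. Patches that extend beyond a cut element were used in the a priori analysis of \cite{GSS}. On such patches we prove efficiency by a rigidity lemma: a harmonic function that is close to a function with few values is close to a constant.

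Section \ref{sec:2} describes the method and Section \ref{sec:3} the estimator. Reliability is proved in Section \ref{sec:4} and efficiency in Section \ref{sec:5}. Section \ref{sec:6} treats the estimator of \cite{HZ}.

\section{Interface Problems and Partially Penalized IFEM}\label{sec:2}
Let $\O\subset\mathbb R^2$ be a bounded, simply connected Lipschitz polygon whose boundary is divided into a Dirichlet part $\G_D$ of positive length and a Neumann part $\G_N$. A simple closed $C^2$ curve $\G\subset\O$ divides $\O$ into two subdomains $\O^\pm$, on which the coefficient $\a$ takes positive constant values $\a^\pm$. We label them so that
\[
\rho=\a^+/\a^-\ge1 ;
\]
either one may be the inner subdomain. Given $f\in L^2(\O)$ and $g_N\in L^2(\G_N)$, let $u\in H^1_D(\O)=\{v\in H^1(\O):v=0\text{ on }\G_D\}$ solve
\[
(\a\nabla u,\nabla v)=(f,v)-(g_N,v)_{\G_N},\qquad\forall\,v\in H^1_D(\O).
\]
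The unit tangent, unit normal and curvature of $\G$ are $\bt$, $\bn$ and $\kappa$. We say that $\G$ is of \emph{finite type} if it is $C^\infty$ and $\kappa$ has no zero of infinite order. Every closed analytic curve is of finite type. We write $\bc^\perp=(-c_2,c_1)$ and $\gperp\psi=(\nabla\psi)^\perp$. The $L^2(\o)$ norm is $\|\cdot\|_\o$, without subscript if $\o=\O$.

\subsection{Triangulation}
Let $\cT$ be a conforming triangulation by closed triangles, compatible with $\G_D$, all of whose angles are at least $\vartheta>0$. Its vertices and edges form the sets $\cN$ and $\cE$. The vertices on $\overline\G_D$ form $\cN_D$, the Neumann edges form $\cE_N$, and the edges of $K$ form $\cE_K$. Diameters are denoted by $h_K$ and $h_F$. The standard hat function $\lambda_z$ has support $\o_z$, and $\o_K$ is the union of the elements that meet $K$. Let $\TG$ be the set of elements that meet $\G$, let $\cN_\G$ be the set of their vertices, and let $\Ti$ be the set of \emph{interface elements}, those whose interior meets $\G$. We assume throughout:
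\begin{description}
\item[(I)] An edge that has more than one point in common with $\G$ lies in $\G$.
\item[(II)] For $K\in\Ti$, the set $\G\cap K$ is an arc that meets $\partial K$ only at its two endpoints.
\item[(III)] $h_K\le h_0$ for all $K\in\TG$.
\end{description}
The first two conditions correspond to those of \cite{HZ}. The threshold $h_0\le1$ depends only on $\G$, its distance to $\partial\O$, and $\vartheta$; it will be decreased finitely many times. In particular, for $K\in\TG$ the patch $\o_K$ lies in a fixed tubular neighborhood of $\G$ inside $\O$, and near $\o_K$ the curve is a graph of slope $O(h_K)$.

The symbols $\lesssim$, $\simeq$ and $O(\cdot)$ hide constants that depend only on $\O$, $\G_D$, $\G$ and $\vartheta$. They do not depend on $\a^\pm$, on the parameters of the scheme, or on how $\G$ cuts the mesh. We use the following consequences of shape regularity. Neighboring elements have comparable sizes, and the patches have bounded overlap. The width of $K$ in any direction is at least $c_0h_K$. For $x\in K$ and $r\le h_K$, the disc $B_r(x)$ satisfies $|K\cap B_r(x)|\gtrsim r^2$. If $K$ does not meet $\partial\O$, its $3c_*h_K$-neighborhood lies in $\o_K$. Here $c_0,c_*\in(0,1)$ depend only on $\vartheta$.

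For $K\in\Ti$, the chord joining the endpoints of $\G\cap K$ divides $K$ into $\tilde K^+$ and $\tilde K^-$. Put $\tilde\a=\a^\pm$ on $\tilde K^\pm$, put $\tilde\a=\a$ outside the interface elements, and let
\[
S_K=(\tilde K^+\cap\O^-)\cup(\tilde K^-\cap\O^+),\qquad\text{so that } |S_K|\lesssim h_K^3 .
\]
Let $L_K$ be the signed distance to the line of the chord, positive in $\tilde K^+$, and set
\[
\bn_K=\nabla L_K,\qquad \bt_K=\bn_K^\perp,\qquad d_K^\pm=\max_K(\pm L_K).
\]
By Rolle's theorem, $\bt_K$ is tangent to $\G$ at some point of $\G\cap K$.

An \emph{interface edge} $F\in\Ei$ has one endpoint in each subdomain. It is crossed by $\G$ at a single point $X_F$, which divides it into $F^+$ and $F^-$. Every edge has a fixed unit normal $\bn_F$, outward on $\partial\O$, and a unit tangent $\bt_F$. On an interior edge, $\bn_F$ points from $K_{F,1}$ to $K_{F,2}$, the jump $\jump{v}$ is the trace from $K_{F,1}$ minus that from $K_{F,2}$, and $\{v\}$ is their mean.

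\subsection{IFEM approximation}
For $K\in\Ti$, the space $\tilde P_1(K)$ consists of the continuous functions $v$ that agree with affine functions $v_K^\pm$ on $\tilde K^\pm$ and satisfy $\a^+\nabla v_K^+\cdot\bn_K=\a^-\nabla v_K^-\cdot\bn_K$. With $\nu_K(v)=\nabla v_K^+\cdot\bn_K$, this means that
\begin{equation}\label{ife}
v=v_K^++(\rho-1)\nu_K(v)\min(L_K,0)=v_K^--(\rho-1)\nu_K(v)\max(L_K,0).
\end{equation}
The space $\cS(\cT)$ contains the functions that lie in $\tilde P_1(K)$ on interface elements, are affine on the other elements, and are continuous at the vertices. Those that vanish on $\G_D$ form $\cS_D(\cT)$. We write $\nabla_h$ for the elementwise gradient and $\Pi v=\sum_zv(z)\lambda_z$ for the standard nodal interpolant.

Fix $\epsilon\in\{-1,0,1\}$ and $\gamma\ge0$. The partially penalized IFEM \cite{LLZ,HZ} seeks $\uT\in\cS_D(\cT)$ with
\begin{equation}\label{scheme}
a_h(\uT,v)=(f,v)-(g_N,v)_{\G_N},\qquad\forall\,v\in\cS_D(\cT),
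\end{equation}
where
\begin{align*}
a_h(\uT,v)&=(\tilde\a\nabla_h\uT,\nabla_hv)-\sum_{F\in\Ei}\int_F\{\tilde\a\nabla\uT\cdot\bn_F\}\jump{v}\,ds+\sum_{F\in\Ei}J_F(v),\\
J_F(v)&=\epsilon\int_F\{\tilde\a\nabla v\cdot\bn_F\}\jump{\uT}\,ds+\frac{\gamma}{h_F}\int_F\tilde\a\jump{\uT}\jump{v}\,ds .
\end{align*}
Below, $\uT$ is any solution of \eqref{scheme}; coercivity is never used. For $\epsilon=1$ there is exactly one solution, whatever $\gamma$ and $\rho$ are. The affine pieces of $\uT$ on $K\in\Ti$ are denoted by $u_K^\pm$, and
\[
E(\o)=\|\a^{1/2}(\nabla u-\nabla_h\uT)\|_\o,\qquad E=E(\O).
\]

\section{A Posteriori Error Estimation}\label{sec:3}
On interior edges let $j_{n,F}=\jump{\tilde\a\nabla\uT\cdot\bn_F}$ and $j_{t,F}=\jump{\nabla\uT\cdot\bt_F}$. On Neumann edges let $j_{n,F}=\a\nabla\uT\cdot\bn_F+g_N$. The remaining boundary values of $j_{n,F}$ and $j_{t,F}$ are zero. On $F\in\Ei$, the jump $\jump{\uT}$ is affine on $F^\pm$ and vanishes at the endpoints of $F$. Its value $\delta_F$ at $X_F$ therefore satisfies
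\begin{equation}\label{delta}
|\delta_F|=|F^+|\,\big|j_{t,F}|_{F^+}\big|=|F^-|\,\big|j_{t,F}|_{F^-}\big| .
\end{equation}

For $K\in\TG$, take Cartesian coordinates whose first axis is the tangent line of $\G$ at some point of $\G\cap K$. Let $[a,b]$ be the smallest interval that contains the first coordinates of $\G\cap K$. With $r_K=c_*h_K$, define
\[
D_K=(a-r_K,b+r_K)\times(-r_K,r_K),\qquad D_K^\pm=D_K\cap\O^\pm,\qquad \Sigma_K=D_K\cap\G .
\]
Let $D_K'$ be the rectangle obtained with $r_K/2$ in place of $r_K$, and put $U=\bigcup_{K\in\TG}D'_K$. By (III), $D_K\subset\o_K$, and $D'_K$ contains the $r_K/4$-neighborhood of the convex hull of $\G\cap K$. Hence any point of an edge $F$ that lies outside $U$ has distance $\gtrsim h_F$ from $\G$, from the chords and from the sets $S_K$. Moreover, $D_K^\pm$ are uniformly bi-Lipschitz images of a square of side $h_K$, with one side mapped onto $\Sigma_K$. The trace theorem thus gives, for either sign,
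\begin{equation}\label{trace}
|q|_{1/2,\Sigma_K}^2:=\int_{\Sigma_K}\!\int_{\Sigma_K}\frac{|q(x)-q(y)|^2}{|x-y|^2}\,ds_x\,ds_y\simeq\inf\big\{\|\nabla W\|^2_{D_K^\pm}:W|_{\Sigma_K}=q\big\}.
\end{equation}
For $\bc\in\mathbb R^2$ put $Q_K(\bc)=|\bc\cdot x|^2_{1/2,\Sigma_K}$.

Let $\bp_K^\pm$ be the mean of $\nabla_h\uT$ over $D_K^\pm$, let $\bp_K=\bp_K^\pm$ on $D_K^\pm$, and set
\[
\ba_K=\bp_K^+-\bp_K^-,\qquad \bb_K=\a^+\bp_K^+-\a^-\bp_K^- .
\]
The interface indicator of $K\in\TG$ is given by
\begin{equation}\label{mu}
\mu_K^2=\|\a^{1/2}(\nabla_h\uT-\bp_K)\|_{D_K}^2+\a^-Q_K(\ba_K)+\frac1{\a^+}Q_K(\bb_K^\perp),
\end{equation}
and $\mu_K=0$ for the other elements. The local indicators are
\begin{equation}\label{eta}
\begin{split}
\eta_K^2={}&\mu_K^2+h_K^2\|\a^{-1/2}f\|_K^2+\sum_{F\in\cE_K\cap\Ei}\a^-\delta_F^2\\
&+\sum_{F\in\cE_K}h_F\Big(\|\a^{-1/2}j_{n,F}\|^2_{F\setminus U}+\|\a^{1/2}j_{t,F}\|^2_{F\setminus U}\Big),
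\end{split}
\end{equation}
and the data oscillation is
\[
\osc_K^2=\sum_\pm\frac{h_K^2}{\a^\pm}\min_{c\in\mathbb R}\|f-c\|^2_{\o_K\cap\O^\pm}+\sum_{F\in\cE_K\cap\cE_N}h_F\min_{c\in\mathbb R}\|\a^{-1/2}(g_N-c)\|_F^2 .
\]
We put $\eta^2=\sum_K\eta_K^2$ and $\osc^2=\sum_K\osc_K^2$.

\begin{remark}
No local problem has to be solved. The form $Q_K$ is a $2\times2$ matrix whose entries are integrals of bounded functions and depend only on $\Sigma_K$. For a straight arc, $Q_K(\bc)=|\Sigma_K|^2|\bc\cdot\bt|^2$. The oscillation is of higher order for piecewise smooth data, even if $f$ jumps across $\G$.
\end{remark}

We finally define the nonlocal term, which is not part of \eqref{main}. The residual is
\[
R(w)=(f,w)-(g_N,w)_{\G_N}-(\a\nabla_h\uT,\nabla w),\qquad w\in H^1_D(\O).
\]
A continuous piecewise affine $w\in H_D^1(\O)$ that is constant on each interface element lies in $\cS_D(\cT)$, and \eqref{scheme} gives $R(w)=0$. In particular,
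\begin{equation}\label{orth}
R(\lambda_z)=0\quad(z\notin\cN_\G\cup\cN_D),\qquad\sum_{z\in\cN_\G}R(\lambda_z)=0 .
\end{equation}
For $z\in\cN_\G$ fix an element $K_z\in\TG$ that contains $z$, and write $\Sigma_z=\Sigma_{K_z}$. By \eqref{orth}, there is a Lipschitz function $Z$ on $\G$ with arc length derivative
\[
Z'=\sum_{z\in\cN_\G}R(\lambda_z)\,|\Sigma_z|^{-1}\,1_{\Sigma_z}.
\]
We set $\zeta=(\a^+)^{-1/2}|Z|_{1/2,\G}$, with the seminorm defined as in \eqref{trace}.

\section{Global Reliability}\label{sec:4}
For a weight $\beta$ with positive constant values $\beta^\pm$ on $\O^\pm$, let
\[
\tn{w}_\beta^2=\|\beta^{1/2}\nabla w\|^2+\sum_{K\in\cT}\Big(h_K^{-2}\|\beta^{1/2}w\|_K^2+h_K^{-1}\|\beta^{1/2}w\|^2_{\partial K}\Big).
\]
On an edge contained in $\G$, the weight is given the value $\beta^+$.

\subsection{Cl\'ement-type interpolation}
For $\phi\in H^1(\O)$ define $\cI\phi=\sum_zc_z\lambda_z$, where $c_z=0$ for $z\in\cN_D$ and
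\[
c_z=\frac1{|\Sigma_z|}\int_{\Sigma_z}\phi\,ds\quad(z\in\cN_\G),\qquad c_z=\frac{(\phi,\lambda_z)}{(1,\lambda_z)}\quad(z\notin\cN_\G\cup\cN_D).
\]

\begin{lemma}\label{lem:interp}
For every weight $\beta$ and every $\phi\in H^1_D(\O)$,
\[
\sum_{z\in\cN}\tn{\lambda_z(\phi-c_z)}_\beta^2+\max(\beta^+,\beta^-)\sum_{K\in\TG}\|\nabla\cI\phi\|_K^2\lesssim\|\beta^{1/2}\nabla\phi\|^2,
\]
with a constant independent of $\beta$. If the first sum is restricted to $\cN_\G$, the bound holds for all $\phi\in H^1(\O)$.
\end{lemma}

\begin{proof}
For $z\notin\cN_\G$ the weight is constant on $\o_z$, and the Poincar\'e, Friedrichs and trace inequalities bound the term of $z$ by $\|\beta^{1/2}\nabla\phi\|^2_{\o_z}$.

Extend $\phi|_{\O^\pm}$ to a function $\phi^\pm$ on the tubular neighborhood of $\G$ by even reflection along the normals. The $L^2$ norm of $\nabla\phi^\pm$ there is $\lesssim\|\nabla\phi\|_{\O^\pm}$. Let $z\in\cN_\G$ and $K=K_z$. Since $c_z$ is the mean over $\Sigma_K$ of both $\phi^+$ and $\phi^-$, the Poincar\'e inequality on $\o_K$ and the trace inequality on $D_K^+$ give
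\[
\|\phi^\pm-c_z\|_{\o_K}\lesssim h_K\|\nabla\phi^\pm\|_{\o_K}\qquad\text{for both signs}.
\]
As $\o_z\subset\o_K$, it follows that
\[
\tn{\lambda_z(\phi-c_z)}^2_\beta\le\sum_\pm\beta^\pm\tn{\lambda_z(\phi^\pm-c_z)}_1^2\lesssim\sum_\pm\beta^\pm\|\nabla\phi^\pm\|_{\o_K}^2 .
\]
For two vertices $z,y$ of an element of $\TG$, the triangle inequality on that element gives $|c_z-c_y|\lesssim\|\nabla\phi^\pm\|_{\o_{K_z}\cup\o_{K_y}}$, and we choose the sign with the larger weight. Summation finishes the proof.
\end{proof}

\subsection{Helmholtz decomposition}
We first localize the two residuals that arise from the decomposition.

\begin{lemma}\label{lem:res}
We have
\[
|R(w)|\lesssim\eta\,\tn{w}_\a\quad(w\in H^1_D(\O)),\qquad|(\nabla_h\uT,\gperp w)|\lesssim\eta\,\tn{w}_{1/\a}\quad(w\in H^1_0(\O)).
\]
Only those $\eta_K$ are needed for which $\o_K$ meets the support of $w$.
\end{lemma}

\begin{proof}
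For $K\in\TG$ take a cutoff $0\le\chi_K\le1$ that equals $1$ on $D'_K$, vanishes outside $D_K$, and has $|\nabla\chi_K|\lesssim h_K^{-1}$. Put $w_K=w\chi_K/\max(1,\sum_{K'}\chi_{K'})$ and $w_0=w-\sum_Kw_K$. Then $w_K\in H_0^1(D_K)$, $w_0=0$ on $U$, and $\tn{w_0}_\beta^2+\sum_K\tn{w_K}_\beta^2\lesssim\tn{w}_\beta^2$. Integration by parts gives
\begin{align*}
R(w)&=(f,w)-\sum_F\int_{F\setminus U}j_{n,F}\,w_0\,ds-\sum_K(\a\nabla_h\uT,\nabla w_K),\\
(\nabla_h\uT,\gperp w)&=\sum_F\pm\int_{F\setminus U}j_{t,F}\,w_0\,ds+\sum_K(\nabla_h\uT,\gperp w_K).
\end{align*}
The Cauchy--Schwarz inequality bounds the terms with $f$ and $w_0$. It also bounds the error made by replacing $\nabla_h\uT$ with $\bp_K$ in the remaining terms, which then become
\[
(\a\bp_K,\nabla w_K)=\pm\int_{\Sigma_K}\bb_K^\perp\cdot\bt\,w_K\,ds,\qquad(\bp_K,\gperp w_K)=\pm\int_{\Sigma_K}\ba_K\cdot\bt\,w_K\,ds .
\]
If $W\in H^1(D_K^\pm)$ has trace $\bc\cdot x$ on $\Sigma_K$, then $|\int_{\Sigma_K}\bc\cdot\bt\,w_K\,ds|=|(\gperp W,\nabla w_K)_{D_K^\pm}|$. By \eqref{trace}, this is $\lesssim Q_K(\bc)^{1/2}\|\nabla w_K\|_{D_K^\pm}$ for either sign. We use $D_K^+$ for $\bb_K^\perp$ and $D_K^-$ for $\ba_K$, which produces the weights in \eqref{mu}.
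\end{proof}

\begin{lemma}\label{lem:helm}
Let $\|R\|_*=\sup\{R(\phi):\phi\in H^1_D(\O),\ \|\a^{1/2}\nabla\phi\|=1\}$. Then $\|R\|_*\le E\lesssim\|R\|_*+\eta$.
\end{lemma}

\begin{proof}
Let $\phi\in H^1_D(\O)$ satisfy $(\a\nabla\phi,\nabla w)=R(w)$ for all $w\in H^1_D(\O)$. The field $\a(\nabla u-\nabla_h\uT-\nabla\phi)$ is orthogonal to $\nabla H^1_D(\O)$. Since $\O$ is simply connected, it equals $\gperp\psi$ for some $\psi\in H^1(\O)$. By orthogonality,
\[
E^2=\|R\|_*^2+\|\a^{-1/2}\nabla\psi\|^2,\qquad\|\a^{-1/2}\nabla\psi\|^2=-(\nabla_h(\uT-\Pi\uT),\gperp\psi).
\]
The function $\uT-\Pi\uT$ vanishes outside the interface elements. On these, $\psi=w+\cI\psi$ with $w=\sum_{z\in\cN_\G}\lambda_z(\psi-c_z)\in H_0^1(\O)$, where $c_z$ now refers to $\psi$. As $(\nabla\Pi\uT,\gperp w)=0$, we obtain
\[
\|\a^{-1/2}\nabla\psi\|^2=-(\nabla_h\uT,\gperp w)-\sum_{F\in\Ei}\int_F\jump{\uT}\,\gperp\cI\psi\cdot\bn_F\,ds .
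\]
The integral over $F$ is $O(|\delta_F|\,\|\nabla\cI\psi\|_{K_{F,1}})$. Lemma \ref{lem:res} and Lemma \ref{lem:interp} with $\beta=1/\a$ now give $\|\a^{-1/2}\nabla\psi\|\lesssim\eta$.
\end{proof}

\begin{theorem}[General Meshes and Interfaces]\label{thm:gen}
Under {\rm(I)--(III)}, and for all $\epsilon$ and $\gamma$,
\[
E\lesssim\eta+\zeta\qquad\text{and}\qquad\zeta\lesssim E+\eta .
\]
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:interp} and \ref{lem:res}, $|R(\phi-\cI\phi)|\lesssim\eta\|\a^{1/2}\nabla\phi\|$. By \eqref{orth}, $R(\cI\phi)=\int_\G Z'\phi\,ds$. Fourier series in arc length show that $|Z|_{1/2,\G}\simeq\sup_q\int_\G Z'q\,ds/|q|_{1/2,\G}$, where $q$ runs over functions of mean zero. The trace theorem gives $(\a^+)^{1/2}|\phi|_{1/2,\G}\lesssim\|\a^{1/2}\nabla\phi\|_{\O^+}$. Conversely, every such $q$ has an extension $\phi\in H_0^1(\O)$ with $\|\nabla\phi\|\lesssim|q|_{1/2,\G}$, and $\a\le\a^+$. Hence $\zeta\simeq\sup_\phi R(\cI\phi)/\|\a^{1/2}\nabla\phi\|$, and Lemma \ref{lem:helm} yields both claims.
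\end{proof}

\subsection{Stable IFE test functions}
To dispense with $\zeta$, we must test \eqref{scheme} with functions that vary along the interface. For the rest of this section we assume:
\begin{description}
\item[(IV)] No interface element has an obtuse angle.
\end{description}
We fix a small $s_0>0$ depending only on $\vartheta$, and then take $h_0$ small in terms of $s_0$.

Call $K\in\Ti$ \emph{flat} if it has an edge, its \emph{base}, on which $|L_K|\le s_0h_K$. The opposite vertex is its \emph{top}. The width bound gives $|L_K|\ge c_0h_K/2$ at the top, so the base is unique. The \emph{foot} is the endpoint of the base nearer to the top, ties being broken arbitrarily. An interface edge is \emph{grazing} if it is the base of both adjacent elements.

\begin{lemma}\label{lem:flat}
{\rm(a)} No top is an endpoint of a base, and at most two bases meet at a vertex.
{\rm(b)} Flat elements with the same top have the same foot.
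{\rm(c)} If $F\in\Ei$ is not grazing, then $|F^+|\lesssim d_K^+$ for both adjacent elements $K$.
\end{lemma}

\begin{proof}
For interface elements $K,K'$ with a common vertex, $|\bn_K-\bn_{K'}|\lesssim h_K$, and $|L_K-L_{K'}|\lesssim h_K^2$ on $K\cup K'$. This gives the first part of (a). The bases at one vertex make angles $O(s_0)$ with a single line, which gives the second part.

For (b), project the common top orthogonally onto the lines of the two bases. By (IV), the projections lie on the bases. Both lines are within $O(s_0h_K)$ of $\{L_K=0\}$ near $K$, so the projections are $O(s_0h_K)$ apart. In a shape-regular mesh, two distinct edges come this close only near a common vertex. That vertex is within $O(s_0h_K)$ of both projections, and hence is the foot of both elements.

In (c), $F$ is not a base of one adjacent element $K$. Since $L_K(X_F)=0$, this implies $|\bt_F\cdot\bn_K|>s_0$. Thus $|\bt_F\cdot\bn_K|\ge s_0/2$ for both elements, and $|F^+|\,|\bt_F\cdot\bn_K|\le d_K^+$.
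\end{proof}

Applying $\Pi$ to \eqref{ife}, we find
\begin{equation}\label{mK}
\nabla\Pi v\cdot\bn_K=\big(1+(\rho-1)m_K\big)\nu_K(v),\qquad m_K=\nabla\Pi\min(L_K,0)\cdot\bn_K .
\end{equation}
Let $\tau_{yz}\ge0$ be half the cotangent of the angle of $K$ opposite the edge $yz$. The formula for the stiffness matrix of a triangle gives
\begin{equation}\label{cot}
|K|\,m_K=\sum_{yz\in\cE_K}\tau_{yz}\big(\min(L_K(y),0)-\min(L_K(z),0)\big)\big(L_K(y)-L_K(z)\big).
\end{equation}
Every term is nonnegative. Hence $|\nu_K(v)|\le|\nabla\Pi v\cdot\bn_K|$, and arbitrary nodal values determine exactly one IFE function, as is known from \cite{JWCL}.

Call $v\in\cS(\cT)$ \emph{admissible} if the following holds on each flat element $K$:
\begin{itemize}
\item if no other flat element has the same top, then $\nabla\Pi v\cdot\bn_K=0$ on $K$;
\item otherwise, $v$ has the same value at the top and at the foot.
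\end{itemize}
By Lemma \ref{lem:flat}, the values of an admissible function can be prescribed freely at all vertices that are not tops. The value at the top $T$ of $K$ is then an affine combination of the two values on the base. Its coefficients are bounded, because $|\nabla\lambda_T\cdot\bn_K|\simeq h_K^{-1}$. We write $V_K=\|\nabla\Pi v\|_K$.

\begin{lemma}\label{lem:stable}
If $v$ is admissible, then on every $K\in\Ti$,
\begin{equation}\label{stable}
(h_K+\rho d_K^-)|\nu_K(v)|+h_K|\nabla v_K^+|+|v-\Pi v|\lesssim V_K,\qquad h_K|\tilde\a\nabla v|\lesssim\a^+V_K .
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $K$. By \eqref{ife} and $|\nu|\le|\nabla\Pi v|$, it is enough to prove $(\rho-1)d^-|\nu|\lesssim V$. By \eqref{mK}, this holds whenever $m\gtrsim d^-/h$.

Let $A^\pm$ be vertices with $L(A^\pm)=\pm d^\pm$, and let $B$ be the third vertex. Note that $d^++d^-\ge c_0h$. If the angle at $B$ is at most $(\pi-\vartheta)/2$, the edge $A^-A^+$ in \eqref{cot} gives $m\gtrsim d^-/h$. Otherwise the angles at $A^\pm$ are less than $(\pi-\vartheta)/2$, and the other two edges give
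\begin{equation}\label{mlow}
h^2m\gtrsim d^-\big(d^-+|L(B)|\big).
\end{equation}
Indeed, for $L(B)\ge0$ this is the term of $A^-B$, and for $L(B)<0$ the two terms add up to $\gtrsim(d^--|L(B)|)^2+L(B)^2\gtrsim(d^-)^2$.

By \eqref{mlow}, only the case $\max(d^-,|L(B)|)\le s_0h$ remains. Then $K$ is flat with top $A^+$, and its foot is $B$ because the angle at $B$ is the largest. Admissibility gives either $\nu=0$ or $v(A^+)=v(B)$. In the second case, $\nabla\Pi v=c\nabla\lambda_{A^-}$ with $|c|\lesssim V$, and
\[
|K|\,|\nabla\lambda_{A^-}\cdot\bn_K|=\tau_{A^-A^+}(d^-+d^+)+\tau_{A^-B}\big(d^-+L(B)\big).
\]
By \eqref{cot} and \eqref{mlow}, $d^-|\nabla\lambda_{A^-}\cdot\bn_K|\lesssim m$. Now \eqref{mK} yields $(\rho-1)d^-|\nu|\lesssim|c|$.
\end{proof}

\begin{lemma}\label{lem:cons}
For $K\in\Ti$ let
\[
M_K=h_K\|f\|_K+h_K^{-1}\|(\tilde\a-\a)\nabla\uT\|_{L^1(S_K)}+\sum_{F\in\cE_K\cap\Ei}\|j_{n,F}\|_{L^1(F)} .
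\]
Every admissible $v\in\cS_D(\cT)$ satisfies
\[
\Big|R(\Pi v)-\sum_{F\in\Ei}J_F(v)\Big|\lesssim\sum_{K\in\Ti}M_KV_K,\qquad|J_F(v)|\lesssim(1+\gamma)\a^+|\delta_F|(V_{K_{F,1}}+V_{K_{F,2}}).
\]
\end{lemma}

\begin{proof}
The field $\tilde\a\nabla\uT$ is divergence free in each element, and $v-\Pi v$ vanishes on all edges outside $\Ei$. Using \eqref{scheme} and integrating $(\tilde\a\nabla_h\uT,\nabla_h(v-\Pi v))$ by parts, we get
\[
R(\Pi v)=(f,\Pi v-v)+((\tilde\a-\a)\nabla_h\uT,\nabla\Pi v)+\sum_{F\in\Ei}\Big(\int_Fj_{n,F}\{v-\Pi v\}\,ds+J_F(v)\Big).
\]
Both bounds follow from \eqref{stable}, $|\jump{\uT}|\le|\delta_F|$ and $\jump{v}=\jump{v-\Pi v}$.
\end{proof}

\subsection{Gradients on small sub-elements}
From here to the end of the section, $\G$ is of finite type.

\begin{lemma}\label{lem:type}
For $K\in\TG$ and $\bc\in\mathbb R^2$, we have $h_K\max_{\G\cap\o_K}|\bc\cdot\bt|\lesssim Q_K(\bc)^{1/2}$.
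\end{lemma}

\begin{proof}
Let $|\bc|=1$ and $q(s)=\bc\cdot x(s)$, where $s$ is arc length. At a zero of $q'$, the function $q''=\kappa\,\bc\cdot\bn$ vanishes to the same finite order as $\kappa$. By compactness, there is an integer $k$ such that $\max_{1\le j\le k}|q^{(j)}(s)|\gtrsim1$ for all $s$ and $\bc$. Let $P$ be the Taylor polynomial of $q$ of degree $k$ at a point of $\Sigma_K$, and let $\Sigma\supset\G\cap\o_K$ be an arc of length $\simeq h_K$. Then $|q'-P'|\lesssim h_K^k$ on $\Sigma$. Equivalence of norms on polynomials and scaling give
\[
h_K^k\lesssim h_K\max_\Sigma|P'|\lesssim|P|_{1/2,\Sigma_K}\lesssim Q_K(\bc)^{1/2}+h_K^{k+1}.
\]
For small $h_0$ the last term is absorbed, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:small}
Let $K\in\TG$, let $K'\in\Ti$ meet $D'_K$, and put $\be^\pm=\nabla u^\pm_{K'}-\bp_K^\pm$. Then, for both signs,
\begin{equation}\label{comp}
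(\a^-)^{1/2}|\be^\pm\cdot\bt_{K'}|+\frac{\a^\pm}{(\a^+)^{1/2}}|\be^\pm\cdot\bn_{K'}|\lesssim\frac{\mu_K}{h_K}.
\end{equation}
If $K\cap K'\cap\G\ne\emptyset$, then also
\begin{equation}\label{depth}
(\a^+)^{1/2}d_{K'}^+|\be^+|\lesssim\mu_K+\mu_{K'}.
\end{equation}
\end{lemma}

\begin{proof}
We have $|K'\cap D_K|\gtrsim h_K^2$ and $|S_{K'}|\lesssim h_K^3$. So for at least one sign, $|\tilde K'^\pm\cap D_K^\pm|\gtrsim h_K^2$. For that sign $h_K(\a^\pm)^{1/2}|\be^\pm|\lesssim\mu_K$, which implies \eqref{comp}. The bound passes to the other sign by Lemma \ref{lem:type} and the identities
\[
(\be^+-\be^-)\cdot\bt_{K'}=-\ba_K\cdot\bt_{K'},\qquad(\a^+\be^+-\a^-\be^-)\cdot\bn_{K'}=-\bb_K\cdot\bn_{K'} .
\]

If $K\cap K'\cap\G\ne\emptyset$, then $|D_K^+\cap D_{K'}^+|\gtrsim h_K^2$, so that $h_K(\a^+)^{1/2}|\bp_K^+-\bp_{K'}^+|\lesssim\mu_K+\mu_{K'}$. It therefore suffices to prove \eqref{depth} for $K'=K$. Let $A^\pm$ be vertices with $L_K(A^\pm)=\pm d_K^\pm$, and let $X$ be the endpoint of the chord on $A^-A^+$. The width bound gives $|A^+-X|\le d_K^+/c_0$. With $t=c_*/8$, consider the disc of radius $td_K^+/2$ centered at $X+t(A^+-X)\in K$. It lies in $D_K$, and its points $x$ satisfy $L_K(x)\gtrsim|x-X|$. Since $\G$ is a graph through $X$ of slope $O(h_K)$ over the line of the chord, the disc lies in $\O^+$. Hence $|\tilde K^+\cap D_K^+|\gtrsim(d_K^+)^2$, which gives \eqref{depth}.
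\end{proof}

\begin{lemma}\label{lem:nongrazing}
Every admissible $v\in\cS_D(\cT)$ satisfies
\[
\Big|R(\Pi v)-\sum_{F\text{ grazing}}J_F(v)\Big|\lesssim(1+\gamma)(\a^+)^{1/2}\sum_{K\in\Ti}V_K\sum_{K'\subset\o_K}\eta_{K'} .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cons}, we have to bound $M_K$, and $\a^+|\delta_F|$ for the non-grazing $F\in\cE_K\cap\Ei$, by $(\a^+)^{1/2}\sum_{K'\subset\o_K}\eta_{K'}$. The term with $f$ is clear.

On $F\in\cE_K\cap\Ei$, the jumps do not change if $\bp_K$ is subtracted from both traces of the gradient. So it is enough to bound the vectors $\be^\pm$ of the two adjacent elements $K'$. Since $|F^+|\,|\bt_{K'}\cdot\bn_F|\le d_{K'}^+$, we have
\[
\|j_{n,F}\|_{L^1(F)}\le\sum_{K'}\Big(\a^+d_{K'}^+|\be^+|+\a^+h_F|\be^+\cdot\bn_{K'}|+\a^-h_F|\be^-|\Big).
\]
If $F$ is not grazing, then $|\delta_F|\lesssim\sum_{K'}d^+_{K'}|\be^+|$ by \eqref{delta} and Lemma \ref{lem:flat}(c). Lemma \ref{lem:small} bounds both sums.

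On $S_K$ we write $\nabla\uT=(\nabla\uT-\bp_K^+)+\bp_K^+$. The first summand contributes $O((\a^+)^{1/2}\mu_K)$ to $M_K$. On $S_K\cap\O^+\subset D_K^+$ this follows from \eqref{mu}. On $S_K\cap\O^-\subset\tilde K^+$ it follows from \eqref{depth} and $|\tilde K^+|\le h_Kd_K^+$. For the second summand we use
\[
(\a^+-\a^-)\bp_K^+=\bb_K-\a^-\ba_K .
\]
Choose a tangent $\bt$ of $\G\cap K$ that maximizes $|\bt\cdot\bn_K|$. Then $|S_K|\lesssim h_K^2|\bt\cdot\bn_K|$, and $|\bt\cdot\bn_K|\,|\bc|\le|\bc\cdot\bt|+|\bc\cdot\bt_K|$ for every $\bc$. By Lemma \ref{lem:type}, $h_K^{-1}|S_K|\,|\bc|\lesssim Q_K(\bc)^{1/2}$. Taking $\bc=\bb_K^\perp$ and $\bc=\ba_K$ finishes the proof.
\end{proof}

\subsection{Grazing edges}
Let $F$ be a grazing edge with endpoints $A\in\O^-$ and $B\in\O^+$. On the two adjacent elements, an admissible $v$ is determined by $v(A)$ and $v(B)$, and it is constant if these values agree. Hence there is a number $k_F$ such that
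\begin{equation}\label{kF}
J_F(v)=k_F\big(v(B)-v(A)\big)\qquad\text{for all admissible }v .
\end{equation}
Grazing edges can form long chains, and a test function cannot be kept constant along a whole chain. We therefore need edges at which $k_F$ is controlled.

Call a vertex $A\in\O^-$ \emph{regular} if it is the middle vertex of a path $\bar F,F,F',\bar F'$ of four grazing edges, and $D_K$ contains no zero of $\kappa$ for any of the eight elements $K$ adjacent to these edges. Let $\eta_A$ denote the sum of the indicators within a fixed, sufficiently large number of element layers around $A$. Then $\sum_A\eta_A^2\lesssim\eta^2$.

\begin{lemma}\label{lem:gate}
At every regular vertex $A$, we have $\min(|k_F|,|k_{F'}|)\lesssim(1+\gamma)(\a^+)^{1/2}\eta_A$.
\end{lemma}

\begin{proof}
We scale so that $\a^+=1$ and $h_F=1$. The eight arcs $\G\cap D_K'$ form a connected arc when $s_0$ is small, and this arc has distance $\gtrsim1$ from the zeros of $\kappa$. Since $|\kappa|$ is comparable to a product of powers of the distances to its finitely many zeros, the scaled curvature has one sign on the arc and modulus $\simeq\theta$, for some $0<\theta\lesssim1$. Steps 1--3 below apply to $F'$ as well as to $F$.

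\emph{Step 1: geometry.} Place $F=AB$ on the horizontal axis, with $A$ on the left and $\O^+$ above $\G$. Then $\G$ is locally the graph of a function $g$, positive over $F^-$ and negative over $F^+$. Let $K_1$ be the element above $F$, with top $T\in\O^+$, and let $K_2$ be the element below. Put
\[
l=|F^+|,\qquad s_i=|\bt_F\cdot\bn_{K_i}|,\qquad s=s_F=\max(s_1,s_2).
\]
Then $d_{K_1}^-=(1-l)s_1$, $d_{K_2}^+=ls_2$ and $d_{K_1}^+\simeq d_{K_2}^-\simeq1$. The chords of $K_1$ and $K_2$ lie to the left and to the right of $X_F$. They have negative slopes and lengths $\gtrsim1-l$ and $\gtrsim l$, respectively. Consequently $|s_1-s_2|\simeq\theta$, and so $\theta\lesssim s$. We have $s=s_1$ if $g''>0$, and $s=s_2$ if $g''<0$.

\emph{Step 2: the jump of $\uT$.} Let $\be_i=\nabla u^+_{K_i}-\bp^+_{K_2}$. By Lemma \ref{lem:small} and \eqref{delta},
\[
|\be_1|+ls_2|\be_2|+|\be_2\cdot\bn_{K_2}|\lesssim\eta_A,\qquad|\delta_F|\le l(|\be_1|+|\be_2|).
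\]
Thus $s_2|\delta_F|\lesssim\eta_A$. If $g''>0$, then $S_{K_2}$ lies in $\tilde K_2^-\cap D_{K_2}^+$ and has area $\gtrsim\theta l^3$. Hence $|\nabla u^-_{K_2}-\bp^+_{K_2}|\lesssim(\theta l^3)^{-1/2}\eta_A$. This vector has the same tangential component as $\be_2$, so
\begin{equation}\label{convex}
|\be_2|+|\nabla u_{K_2}^--\nabla u_{K_2}^+|\lesssim(\theta l^3)^{-1/2}\eta_A\qquad\text{if }g''>0 .
\end{equation}
In that case $l\theta|\delta_F|\lesssim\eta_A$, and $s\lesssim s_2+\theta$. Together with \eqref{eta}, we have shown that
\begin{equation}\label{jumps}
(ls+\rho^{-1/2})|\delta_F|\lesssim\eta_A\quad\text{always},\qquad s|\delta_F|\lesssim\eta_A\quad\text{if }g''<0 .
\end{equation}

\emph{Step 3: the main part of $k_F$.} For $w\in\cS(\cT)$ put $\sigma_i(w)=(w|_{K_i}-\Pi w)(X_F)$. We orient $\bn_F$ from $K_1$ to $K_2$, which does not affect $J_F$. Then $\jump{w}(X_F)=\sigma_1(w)-\sigma_2(w)$, and \eqref{ife} gives
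\begin{equation}\label{sigma}
\sigma_i(w)=(\rho-1)\nu_{K_i}(w)\,l(1-l)s_i,\qquad\sigma_1(w)=l\big(w^+_{K_1}(A)-w(A)\big).
\end{equation}
Let $v$ be admissible with $v(A)=0$ and $v(B)=1$, and write $\nu_i=\nu_{K_i}(v)$. By \eqref{stable}, we have $|\nu_2|\lesssim1/\rho$, $|\sigma_2(v)|\lesssim ls$ and $|\sigma_1(v)|\lesssim1$. Splitting $\nabla v$ along $\bt_{K_i}$ and $\bn_{K_i}$, we see that the first term of $J_F(v)$ is $O\big((ls+1/\rho+|\nu_1|)|\delta_F|\big)$. The second term equals
\[
\frac\gamma3\Big(l+\frac{1-l}\rho\Big)\delta_F\big(\sigma_1(v)-\sigma_2(v)\big).
\]
Suppose now that
\begin{equation}\label{star}
|\nabla\Pi v\cdot\bn_{K_1}|\lesssim s\quad\text{on }K_1 .
\end{equation}
Then $|\nu_1|\lesssim s$, and we claim that $|\nu_1\delta_F|\lesssim\eta_A$. If $g''<0$ or $l\ge1/2$, this follows from \eqref{jumps}. Otherwise $d^-_{K_1}\simeq s$, so \eqref{stable} gives $|\nu_1|\lesssim1/(\rho s)$. Hence $|\nu_1|\lesssim\rho^{-1/2}$, and \eqref{jumps} applies again. Thus \eqref{star} implies
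\begin{equation}\label{kmain}
k_F=\frac\gamma3\,l\,\delta_F\,\sigma_1(v)+O\big((1+\gamma)\eta_A\big).
\end{equation}

\emph{Step 4: three cases.} Let $K_1'$, $T'$ and $B'$ be the corresponding objects for $F'$. If $T$ is the top of a second flat element, then by Lemma \ref{lem:flat} that element has either base $F'$ and foot $A$, or base $\bar F$ and foot $B$. The same applies to $T'$. So the following cases are exhaustive.

\emph{Case 1: one of $T,T'$, say $T$, is the top of only one flat element.} Then $\nu_1=0$. So \eqref{star} holds and $\sigma_1(v)=0$, and \eqref{kmain} proves the claim.

\emph{Case 2: $T=T'$, with foot $A$.} Label the edges so that $s_{F'}\le s_F$. The angles of $K_1$ and $K_1'$ at $A$ are at most $\pi/2$, and their sum is $\pi-O(s_F+s_{F'}+\theta)=\pi-O(s)$. Hence $AT$ makes an angle $O(s)$ with $\bn_{K_1}$. Since $v(T)=v(A)$, we obtain \eqref{star}. Also $m_{K_1}=d^-_{K_1}|\nabla\lambda_A\cdot\bn_{K_1}|\simeq d^-_{K_1}$. By \eqref{mK} and \eqref{sigma}, $|\sigma_1(v)|\lesssim s$. Now \eqref{kmain} and \eqref{jumps} prove the claim.

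\emph{Case 3: $T$ is shared with foot $B$, and $T'$ is shared with foot $B'$.} The angle above $B$ between $F$ and $\bar F$ consists of two nonobtuse angles, so $\bar F$ has a slope $g_0\ge0$. The graph crosses $F$ downward and then $\bar F$ upward. Therefore
\[
g'|_{X_F}\le0\le g_0\le g'|_{X_{\bar F}} .
\]
It follows that $g''>0$ and, since $g'$ varies by $O(\theta)$, that $s+g_0\lesssim\theta$. Hence $BT$ makes an angle $O(\theta)$ with $\bn_{K_1}$. Since $v(T)=v(B)$ and $\theta\lesssim s$, we obtain \eqref{star}. Moreover, $\nabla\Pi v\cdot\bn_{K_1}=-\nabla\lambda_A\cdot\bn_{K_1}=m_{K_1}/d_{K_1}^-\ge0$, so $\sigma_1(v)\ge0$.

By \eqref{sigma} and \eqref{convex},
\[
l|\sigma_2(\uT)|\le l^2s_2|\nabla u^-_{K_2}-\nabla u^+_{K_2}|\lesssim\eta_A .
\]
Thus $l\delta_F=l^2Y+O(\eta_A)$ with $Y=u^+_{K_1}(A)-\uT(A)$. The elements around $A$ from $K_1$ to $K_1'$, on the side of $\O^+$, all have $d^+\simeq1$. For two consecutive ones, the pieces $u^+$ agree at the common vertex in $\O^+$, and by \eqref{depth} their gradients differ by $O(\eta_A)$. So $Y$ changes by $O(\eta_A)$ when $K_1$ is replaced by $K_1'$. From \eqref{kmain} we conclude that
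\[
k_F=WY+O\big((1+\gamma)\eta_A\big),\qquad k_{F'}=W'Y+O\big((1+\gamma)\eta_A\big),\qquad0\le W,W'\lesssim\gamma .
\]
Finally, let $w$ be the admissible function that equals $-1$ at $A$ and $0$ at all other vertices that are not tops. Its grazing terms add up to $k_F+k_{F'}$, and $|R(\Pi w)|\lesssim\eta_A$ by Lemma \ref{lem:res}. Lemma \ref{lem:nongrazing} gives $|k_F+k_{F'}|\lesssim(1+\gamma)\eta_A$, and hence $(W+W')|Y|\lesssim(1+\gamma)\eta_A$. Since $W$ and $W'$ are nonnegative, the same bound holds for $W|Y|$, and therefore for $|k_F|$.
\end{proof}

\begin{theorem}[Global Reliability]\label{thm:rel}
Let $\G$ be of finite type and assume {\rm(I)--(IV)}. Then
\[
\|\a^{1/2}(\nabla u-\nabla_h\uT)\|\le C_r(1+\gamma)\,\eta ,
\]
where $C_r$ is independent of the mesh size, the location of the interface and the coefficients $\a^\pm$.
\end{theorem}

\begin{proof}
At each regular vertex select an edge that attains the minimum in Lemma \ref{lem:gate}. The grazing edges form disjoint paths or cycles whose vertices alternate between $\O^+$ and $\O^-$. The curvature has finitely many zeros, and each lies in a bounded number of rectangles $D_K$. So every sufficiently long path of grazing edges has a regular interior vertex, and thus contains a selected edge. It follows that each connected component of the unselected grazing edges has $O(1)$ edges.

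Given $\phi\in H^1_D(\O)$, we define an admissible $v\in\cS_D(\cT)$. All vertices of one such component receive the value $c_y$ of one of them, $y$. Every other vertex $z$ that is not a top receives $c_z$. Then $v(z)=c_z$ for $z\notin\cN_\G$. For $z\in\cN_\G$, the value $v(z)$ is an affine combination, with bounded coefficients, of values $c_y$ at vertices joined to $z$ by $O(1)$ edges of elements of $\TG$. Hence $\sum_z|v(z)-c_z|^2\lesssim\sum_{K\in\TG}\|\nabla\cI\phi\|^2_K$, and Lemma \ref{lem:interp} gives
\begin{equation}\label{vbound}
\sum_{z\in\cN}\tn{\lambda_z(\phi-v(z))}_\a^2+\a^+\sum_{K\in\Ti}V_K^2\lesssim\|\a^{1/2}\nabla\phi\|^2 .
\end{equation}
By Lemma \ref{lem:res}, $|R(\phi-\Pi v)|\lesssim\eta\|\a^{1/2}\nabla\phi\|$. By \eqref{kF}, $J_F(v)=0$ on the unselected grazing edges, and $|J_F(v)|\lesssim|k_F|V_{K_{F,1}}$ on the selected ones. Lemmas \ref{lem:nongrazing} and \ref{lem:gate} and \eqref{vbound} therefore yield $|R(\Pi v)|\lesssim(1+\gamma)\eta\|\a^{1/2}\nabla\phi\|$. So $\|R\|_*\lesssim(1+\gamma)\eta$, and Lemma \ref{lem:helm} finishes the proof.
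\end{proof}

\begin{remark}
For $\epsilon=1$ the same $\gamma$ serves for all contrasts. If $\gamma$ is increased with $\rho$ to make the symmetric or incomplete scheme coercive, the constant in Theorem \ref{thm:rel} increases with it, while those in Theorem \ref{thm:gen} do not. We have not determined whether $\zeta$ can be omitted for curves that are not of finite type or for meshes with obtuse interface elements.
\end{remark}

\section{Local Efficiency}\label{sec:5}
The local bounds of this section use only (I)--(III), and they do not use \eqref{scheme}. The following lemma makes the shapes of the sub-elements irrelevant.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $D$ be the image of an open square under a bi-Lipschitz map with constant $\Lambda$. Let $w\in L^2(D)$ be harmonic, and let $q$ be a measurable function that takes at most $N$ values. Then
\[
\min_{c\in\mathbb R}\|w-c\|_D\le C(\Lambda)\,N\,\|w-q\|_D .
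\]
\end{lemma}

\begin{proof}
We first show that, for every disc $B=B_r(x_0)$ with closure in $D$,
\begin{equation}\label{bloch}
r^2|\nabla w(x_0)|\le CN\|w-q\|_B
\end{equation}
with an absolute constant. We use the point selection familiar from the proof of Bloch's theorem. Assume that $\nabla w(x_0)\ne0$, and let $x_1$ maximize $(r-|x-x_0|)^2|\nabla w(x)|$ on $\overline B$. Put $r_1=(r-|x_1-x_0|)/2$ and $M=|\nabla w(x_1)|$. Then $r^2|\nabla w(x_0)|\le4r_1^2M$, and $|\nabla w|\le4M$ on $B_{r_1}(x_1)$. Interior estimates give $|D^2w|\le CM/r_1$ on $B_{r_1/2}(x_1)$.

Hence there is a square centered at $x_1$, of side $t=cr_1$ and with one side parallel to $\nabla w(x_1)$, on which the derivative of $w$ in that direction is at least $M/2$. On each segment that crosses the square in this direction, the set where $w$ is within $Mt/(8N)$ of one of the values of $q$ has length at most $t/2$. Therefore $\|w-q\|_B^2\ge\frac12t^2\big(Mt/(8N)\big)^2$, which proves \eqref{bloch}.

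Let $d(x)=\mathrm{dist}(x,\partial D)$. Taking $r=d(x)/2$ in \eqref{bloch}, we get
\[
d(x)^2|\nabla w(x)|^2\le\frac{CN^2}{d(x)^2}\int_{B_{d(x)/2}(x)}|w-q|^2\,dy .
\]
In this integral $d(x)/2\le d(y)\le3d(x)/2$, so Fubini's theorem gives $\|d\,\nabla w\|_D\le CN\|w-q\|_D$. It remains to apply the improved Poincar\'e inequality $\min_c\|w-c\|_D\le C\|d\,\nabla w\|_D$. It holds on bounded Lipschitz domains \cite{BS}, in particular on the unit square. It is invariant under dilations, and a bi-Lipschitz map changes its constant by a factor that depends only on $\Lambda$.
\end{proof}

Write $\Theta_K=E(\o_K)+\osc_K$. A \emph{piece} of an edge $F$ is $F^+$ or $F^-$ if $F\in\Ei$, and $F$ itself otherwise. The next lemma uses standard bubble functions \cite{Ve}, placed where the cut does no harm.

\begin{lemma}\label{lem:bubble}
{\rm(a)} $h_K\|\a^{-1/2}f\|_K\lesssim\Theta_K$ for all $K$, and $h_K\|\a^{-1/2}f\|_{\o_K}\lesssim\Theta_K$ for $K\in\TG$.

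{\rm(b)} If a piece $e$ of $F$ is not contained in $U$, then
\[
h_F^{1/2}\big(\|\a^{-1/2}j_{n,F}\|_e+\|\a^{1/2}j_{t,F}\|_e\big)\lesssim\sum_{K\supset F}\Theta_K .
\]

{\rm(c)} $(\a^-)^{1/2}|\delta_F|\lesssim E(K_{F,1}\cup K_{F,2})$ for $F\in\Ei$.
\end{lemma}

\begin{proof}
(a) Let $K\in\TG$. Each $D_K^\pm$ contains a square of side $\simeq h_K$, which is cut by $O(1)$ edges and chords. So it contains a disc $B$ of radius $\simeq h_K$ on which $\uT$ is affine. Take $w\in H_0^1(B)$ with $0\le w\le1$, $\int w\simeq h_K^2$ and $\|\nabla w\|\lesssim1$. Then $(f,w)=\a^\pm(\nabla(u-\uT),\nabla w)$. For every constant $c$ this gives
\[
h_K^2|c|\lesssim(\a^\pm)^{1/2}E(B)+h_K\|f-c\|_B ,
\]
and we choose the minimizer in $\osc_K$. For $K\notin\TG$ use the disc inscribed in $K$.

(b) Let $F$ be an interior edge. The piece $e$ contains a point at distance $\gtrsim h_F$ from $\G$, the chords and the sets $S_K$. Hence there is a disc $B\subset K_{F,1}\cup K_{F,2}$ of radius $\simeq h_F$, centered on $e$, that avoids all of these. On $B$ we have $\tilde\a=\a=\mathrm{const}$, and for $w\in H_0^1(B)$,
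\begin{equation}\label{bub}
\begin{split}
\int_Fj_{n,F}\,w\,ds&=(f,w)-(\a\nabla_h(u-\uT),\nabla w),\\
\int_Fj_{t,F}\,w\,ds&=\pm(\nabla_h(u-\uT),\gperp w).
\end{split}
\end{equation}
Both jumps are constant on $e$, so a bubble function on $B$ and (a) give the claim. A Neumann edge belongs to an element that does not meet $\G$, and the usual edge bubble gives the claim with the oscillation of $g_N$.

(c) The second identity in \eqref{bub} holds for all $w\in H_0^1(K_{F,1}\cup K_{F,2})$, since $\uT$ is in $H^1$ on each element. Take a bubble on a disc of radius $\simeq h_F$ centered at the midpoint of the longer piece and disjoint from the shorter one. Then use \eqref{delta} and $\a\ge\a^-$.
\end{proof}

\begin{lemma}\label{lem:mu}
For $K\in\TG$, we have $\mu_K\lesssim\Theta_K$.
\end{lemma}

\begin{proof}
Fix a sign, write $D=D_K^\pm$, and let $c$ be the corresponding minimizer in $\osc_K$. Let $u_0\in H_0^1(D)$ solve $-\a^\pm\Delta u_0=f-c$. Then $(\a^\pm)^{1/2}\|\nabla u_0\|_D\lesssim\osc_K$. Since $\Delta(u-u_0)$ is constant in $D$, the components of $\nabla(u-u_0)$ are harmonic. Those of $\nabla_h\uT$ take $O(1)$ values on $D$. By Lemma \ref{lem:rigid}, some constant vector $\bc$ satisfies
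\[
\|\nabla(u-u_0)-\bc\|_D\lesssim\|\nabla(u-u_0)-\nabla_h\uT\|_D\lesssim(\a^\pm)^{-1/2}\Theta_K .
\]
The mean is the best constant approximation of $\nabla_h\uT$. The triangle inequality thus gives
\begin{equation}\label{var}
\|\a^{1/2}(\nabla_h\uT-\bp_K)\|_{D_K}+\|\a^{1/2}(\nabla u-\bp_K)\|_{D_K}\lesssim\Theta_K .
\end{equation}

On $\Sigma_K$ we have $\ba_K\cdot x=(u-\bp_K^-\cdot x)-(u-\bp_K^+\cdot x)$. By \eqref{trace} and \eqref{var},
\[
\a^-Q_K(\ba_K)\lesssim\a^-\|\nabla u-\bp_K\|^2_{D_K}\lesssim\Theta_K^2 .
\]

For the last term, let $u_1\in H_0^1(D_K)$ solve $-\Delta u_1=f$. By Lemma \ref{lem:bubble}(a), $\|\nabla u_1\|_{D_K}\lesssim h_K\|f\|_{D_K}\lesssim(\a^+)^{1/2}\Theta_K$. The field $\a\nabla u-\nabla u_1$ is divergence free in the rectangle $D_K$, so $(\a\nabla u-\nabla u_1)^\perp=\nabla\Psi$ for some $\Psi\in H^1(D_K)$. On $\Sigma_K$,
\[
\bb_K^\perp\cdot x=\big(\Psi-\a^-(\bp_K^-)^\perp\cdot x\big)-\big(\Psi-\a^+(\bp_K^+)^\perp\cdot x\big).
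\]
By \eqref{trace} and \eqref{var} again,
\[
Q_K(\bb_K^\perp)\lesssim\|\a(\nabla u-\bp_K)\|^2_{D_K}+\|\nabla u_1\|^2_{D_K}\lesssim\a^+\Theta_K^2 .\qedhere
\]
\end{proof}

\begin{theorem}[Local Efficiency]\label{thm:eff}
Under {\rm(I)--(III)}, every $K\in\cT$ satisfies
\[
\eta_K\le C_e\sum_{K'\subset\o_K}\Big(\|\a^{1/2}(\nabla u-\nabla_h\uT)\|_{\o_{K'}}+\osc_{K'}\Big),
\]
where $C_e$ is independent of the mesh size, the location of the interface, the coefficients $\a^\pm$ and the parameters of the scheme. Consequently,
\[
E\lesssim\eta+\zeta\lesssim E+\osc ,
\]
and \eqref{main} holds under the assumptions of Theorem \ref{thm:rel}.
\end{theorem}

\begin{proof}
Lemmas \ref{lem:bubble} and \ref{lem:mu} bound every term of \eqref{eta}. The global statements follow from the bounded overlap of the patches and Theorems \ref{thm:gen} and \ref{thm:rel}.
\end{proof}

\section{Contrast Dependence of the Residual Estimator}\label{sec:6}
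Up to factors $1/2$ on interior edges, the indicator of He and Zhang \cite{HZ} is
\[
\hat\eta_K^2=\xi_K^2+G_K^2,\qquad\xi_K^2=\sum_{F\in\cE_K}h_F\big(\|\a^{-1/2}j_{n,F}\|_F^2+\|\a^{1/2}j_{t,F}\|_F^2\big).
\]
Here $\a=\a^+$ on edges contained in $\G$, $G_K=\|\tilde\a^{1/2}\nabla\uT\|_{S_K}$ for $K\in\Ti$, and $G_K=0$ otherwise. Let $\hat\eta$, $\xi$ and $G$ be the corresponding $\ell^2$ sums. The data terms in their reliability and efficiency bounds have the form
\[
H_f^2=\sum_{z\in\cN}\mathrm{diam}(\o_z)^2\|\a^{-1/2}(f-f_z)\|^2_{\o_z},\qquad H_{f,K}=h_K\|\a^{-1/2}(f-f_K)\|_K ,
\]
where $f_z=0$ for $z\in\cN_\G\cup\cN_D$, and the other $f_z$ and the $f_K$ are means over $\o_z$ and $K$.

\subsection{Upper bounds}
\begin{theorem}\label{thm:up}
Assume {\rm(I)--(III)}.

{\rm(a)} If {\rm(IV)} holds, then for every $C^2$ interface
\[
E\lesssim(1+\gamma)\Big(\xi+H_f+\|\a^{-1/2}(\tilde\a-\a)\nabla_h\uT\|\Big)\lesssim(1+\gamma)\,\rho^{1/2}(\hat\eta+H_f).
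\]

{\rm(b)} If $\G$ is of finite type, then $\xi_K\lesssim\rho^{1/2}\sum_{K'\subset\o_K}\Theta_{K'}$ for all $K\in\cT$.
\end{theorem}

The first inequality in (a) shows that reweighting the geometric term is enough to make the estimator of \cite{HZ} reliable uniformly in $\rho$. The efficiency bounds of \cite{HZ} keep $G_K$ on the right-hand side, so (b) gives efficiency in their sense, with our oscillation term, uniformly in the interface location.

\begin{proof}
(a) Let $X$ be the sum of the three terms in the middle expression. Elementwise integration by parts gives
\begin{align*}
R(w)&=(f,w)-\sum_F\int_Fj_{n,F}\,w\,ds+((\tilde\a-\a)\nabla_h\uT,\nabla w),&&w\in H_D^1(\O),\\
(\nabla_h\uT,\gperp w)&=\sum_F\pm\int_Fj_{t,F}\,w\,ds,&&w\in H_0^1(\O).
\end{align*}
By \eqref{delta}, $\a^+\delta_F^2\le\xi_K^2$ for $F\in\cE_K\cap\Ei$. So the proof of Lemma \ref{lem:helm} yields $E\lesssim\|R\|_*+\xi$.

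Given $\phi\in H^1_D(\O)$, let $v$ be the admissible function with $v(z)=c_z$ at all vertices that are not tops. It satisfies \eqref{vbound}, by the same argument as before. The choice of $c_z$ gives $(f,\phi-\Pi v)=\sum_z(f-f_z,\lambda_z(\phi-v(z)))$, and hence $|R(\phi-\Pi v)|\lesssim X\|\a^{1/2}\nabla\phi\|$. The Cauchy--Schwarz inequality shows that $\sum_KM_K^2\lesssim\a^+X^2$. Lemma \ref{lem:cons}, which does not use finite type, then gives $|R(\Pi v)|\lesssim(1+\gamma)X\|\a^{1/2}\nabla\phi\|$. This proves the first inequality. The second follows from $(\tilde\a-\a)^2/\a\le\rho\,\tilde\a$.

(b) Lemma \ref{lem:bubble}(b) covers the pieces that are not contained in $U$. Any other piece $e$ of an edge of $K$ meets some $D'_{K_0}$ with $K_0\subset\o_K$, and so do both adjacent elements. We claim that the trace on $e$ from each of them satisfies
\[
h_K(\a^\pm)^{1/2}|\nabla\uT-\bp_{K_0}^\pm|\lesssim\rho^{1/2}\mu_{K_0},
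\]
where $\a^\pm$ is the value of $\tilde\a$ next to $e$ in that element. For an interface element this follows from \eqref{comp}. Any other element meets $D_{K_0}^\pm$ in an area $\gtrsim h_K^2$, and \eqref{mu} applies. If $e\not\subset\G$, the two signs agree and $\bp_{K_0}$ cancels in the jumps. If $e\subset\G$, then $j_{t,F}=0$, and $j_{n,F}$ contains the additional term $\pm\bb_{K_0}\cdot\bn$, which is bounded by Lemma \ref{lem:type}. Lemma \ref{lem:mu} finishes the proof.
\end{proof}

\subsection{Lower bounds}
\begin{theorem}\label{thm:low}
There are a square $\O$, a uniform Cartesian triangulation, a circle and a constant $c>0$ with the following property. For all $\epsilon$ and $\gamma$ and all sufficiently large $\rho$, each of the two inequalities
\[
E\ge c\,\rho^{1/2}(\hat\eta+H_f),\qquad\xi\ge c\,\rho^{1/2}\Big(E+\osc+G+\sum_KH_{f,K}\Big)
\]
holds for a nonzero solution of \eqref{scheme}, with a suitable load $f$ and a small translate of the circle that satisfies {\rm(I)--(IV)}. The disc is $\O^+$ for the first inequality and $\O^-$ for the second.
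\end{theorem}

\begin{proof}
\emph{The geometry.} We use the unit squares of the integer lattice, cut along the diagonals of positive slope. Let $\G_0$ be the circle with center $(1/2,-b)$ through $z_0=(0,0)$ and $z_1=(1,0)$. Its radius is $r=b+O(1/b)$. Let $\O=(-n,n)^2$ with $n=\lceil4b\rceil$, and $\G_D=\partial\O$. We fix a large $b$ such that the four numbers $2b$, $b+\frac12$ and $(\sqrt2\pm1)b+\frac12$ have distance at least $1/20$ from the integers. This is possible because each condition excludes a set of density $1/10$.

Let $\G=\G_0+(0,t)$ with $t>0$ small. Then $\G$ contains no vertex. By the choice of $b$, every mesh line that meets $\G$ cuts a chord longer than the edges on that line. This includes the line through $z_0$ and $z_1$, because $t>0$. So (I), (II) and (IV) hold. Condition (III) holds after all lengths are divided by $r$, which does not affect the asserted inequalities.

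Let $\a=1$ outside $\G$ and $\a=\beta$ inside. We fix $\beta$, $\epsilon$ and $\gamma$ and let $t\to0$. Below, $C$ and $c_1$ are independent of these three parameters. Let $z=(1,1)$, let $K_0$ be the triangle $z_0z_1z$, and let $S\subset K_0$ be the circular segment of $\G_0$ above the edge $F_0=z_0z_1$. The edge $F_0$ lies inside $\G$. There are five interface elements in the upper half-plane. Those other than $K_0$ meet the disc in sets of diameter $O(t)$. In all five, the inner sub-element has depth $O(t)$ and the inner pieces of the interface edges have length $O(t)$.

\emph{The discrete solution.} Let $\tilde\lambda_y$ be the IFE nodal basis. Formulas \eqref{ife} and \eqref{mK} hold whichever coefficient is larger, and we apply them with the outer side as the plus side. They show that, on the five elements, the outer affine piece of $\tilde\lambda_y$ converges to $\lambda_y$, the inner gradient stays bounded, and $\tilde\lambda_y-\lambda_y\to0$ uniformly.

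Put $\uT=\tilde\lambda_z$. The number $a_h(\uT,\tilde\lambda_y)$ vanishes unless $y$ is a vertex of $\o_z$ or one of $(-1,0)$ and $(2,0)$. For these nine vertices it involves only elements in the upper half-plane, and it tends to $(\nabla\lambda_z,\nabla\lambda_y)$. For each of them, fix a closed disc in the interior of an element that contains $y$, lies in the upper half-plane and is different from $K_0$. For small $t$ this disc lies outside $\G$, and all IFE functions are affine on it. Let $\psi_y$ be affine on the disc and zero elsewhere, with $(\psi_y,v)=v(y)$ for all $v\in\cS(\cT)$. Then $\uT$ solves \eqref{scheme} with
\[
f=\sum_ya_h(\uT,\tilde\lambda_y)\,\psi_y .
\]
This load converges in $L^\infty$ to a limit that does not depend on $\beta$, $\epsilon$ or $\gamma$. It vanishes inside $\G$, on $K_0$ and in the lower half-plane. Using also the Friedrichs inequality on the outer subdomain, we obtain
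\[
\limsup_{t\to0}\Big(\|\a^{1/2}\nabla u\|+H_f+\osc+\sum_KH_{f,K}\Big)\le C .
\]

\emph{The limits.} We have $\|\nabla\lambda_z\|^2=4$, and $\nabla\lambda_z=(0,1)$ on $K_0$. The chord of $K_0$ tends to $F_0$, and $S_{K_0}$ tends to $S$. Since the discrete flux is continuous across the chord and $\uT=0$ below $F_0$, we get $|j_{n,F_0}|\to1$. On $F_0$ the coefficient is $\beta$. The contributions to $\xi$ of the inner pieces of interface edges tend to zero, and those of the outer pieces have limits independent of $\beta$. Therefore
\[
\|\a^{1/2}\nabla_h\uT\|^2\to4+(\beta-1)|S|,\qquad G^2\to|S|,\qquad\xi^2\to c_1+\frac2\beta .
\]
For $\beta=\rho$ and small $t$, it follows that $E\ge(\rho|S|)^{1/2}-C$, while $\hat\eta+H_f\le C$. For $\beta=1/\rho$ and small $t$, it follows that $\xi\ge\rho^{1/2}$, while $E+\osc+G+\sum_KH_{f,K}\le C$.
\end{proof}

\begin{remark}
In this example the interface passes very close to two neighboring vertices. The theorem concerns the worst case, and it does not conflict with the stable effectivity indices observed in the tests of \cite{HZ}.
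\end{remark}

\end{document}
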